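\documentclass[11pt,aps,preprint]{revtex4}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{On the Dilatation Anomaly of a Lifshitz-like Scalar Theory at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dilatation Ward identity of the $O(n)$ symmetric $\varphi^4$ model with $z=2$ in six spatial dimensions. The anomalous scalings of its three derivative terms, previously known at two loops, are computed in closed form at three loops. They give the dynamical exponent, the two correlation exponents and the wave-vector exponent of the associated Lifshitz point to order $\epsilon^3$.
\end{abstract}
\maketitle

\section{Introduction}

Higher spatial derivatives soften the ultraviolet behavior of a field theory while keeping its equations of second order in time \cite{Anselmi,Horava}. At short distances such theories are classically invariant under $x^i\to sx^i$, $t\to s^zt$. Renormalization breaks this symmetry. Since no Lorentz invariance relates the time and space derivative terms, the exponent $z$ is itself corrected.

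Gomes and Gomes \cite{Gomes} examined this breaking with normal products in the $\varphi^4$ model with $z=2$ and six spatial dimensions, and evaluated the anomaly at one loop. The form of the anomaly to all orders was discussed by Anselmi and Halat \cite{Anselmi}. More is known about its coefficients from statistical mechanics, where the Euclidean model describes a Lifshitz point with six modulation axes \cite{Hornreich}. Following Refs.~\cite{Sak,Mergulhao}, Diehl and Shpot \cite{DS,SD} completed the two-loop analysis for any number of axes and obtained the exponents to order $\epsilon^2$. To our knowledge this is the highest order computed without further approximation. The $\epsilon^3$ term proposed in \cite{Leite} rests on a constraint imposed on the loop momenta, which already gives a wrong $\epsilon^2$ term \cite{Comment}. The $1/n$ corrections are known as multiple integrals, and have been expanded to order $\epsilon^2$ \cite{SDP}.

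Here we compute the three-loop anomalous scalings of $(\partial_0\varphi)^2$, $(\Delta\varphi)^2$ and $(\partial_i\varphi)^2$ for all $n$. The results, Eqs.~(\ref{gamma}) and (\ref{q}), involve only $\ln2$, $\ln3$, $\pi^2$ and $\Li(1/4)$. For one field in $6-2\epsilon$ spatial dimensions they give, for instance,
\begin{equation}
z=2+0.023128\,\epsilon^2+0.002009\,\epsilon^3+O(\epsilon^4),
\end{equation}
where the last term is new. We extract poles in position space, as was done at two loops in \cite{DS,SD}. What makes the next order tractable is that the spectral density of the one-loop bubble is piecewise rational in six dimensions. The three-loop graph then reduces to single integrals of logarithms. The analogous step for relaxational critical dynamics was taken by Antonov and Vasil'ev \cite{AV}.

Section II sets up the Ward identity and states the results we take from the literature. Section III reduces the three-loop counterterms to convergent integrals. In Section IV we evaluate them and obtain the anomaly and the exponents. The Conclusions indicate what remains open, and two appendices contain the integrations.

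\section{Renormalization and the Ward Identity}

We consider an $n$-component field with Euclidean Lagrangian
\begin{equation}
\mathcal L=\frac12(\partial_0\varphi)^2+\frac{b^2}{2}(\partial_i\varphi)^2+\frac{a^2}{2}(\Delta\varphi)^2+\frac{m^2}{2}\varphi^2+\frac{\lambda}{4!}(\varphi^2)^2 .
\end{equation}
The model of \cite{Gomes} is the case $n=1$. Space and time are continued separately \cite{Anselmi}, to dimensions
\begin{equation}
d=6-2\epsilon_s,\qquad d_t=1-\epsilon_t,\qquad \epsilon_t=\xi\epsilon,\quad \epsilon_s=(1-\xi)\epsilon ,
\end{equation}
and poles in $\epsilon$ are minimally subtracted at fixed $\xi$. The choice $\xi=0$ is the quantum theory in $6-2\epsilon$ spatial dimensions. The choice $\xi=1$ is the six-axial Lifshitz point in $7-\epsilon$ dimensions.

The model is renormalizable, with counterterms polynomial in $b^2$ and $m^2$ \cite{Anselmi,DS}. Besides renormalizing the mass, we set
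\begin{equation}
\varphi_B=Z_0^{1/2}\varphi,\qquad Z_0a_B^2=Z_aa^2,\qquad Z_0b_B^2=Z_bb^2,\qquad F\lambda_Ba_B^{-d/2}=\mu^\epsilon Z_uu .
\end{equation}
Here $\mu$ is a frequency and the constant $F$ is fixed in (\ref{F}), so that $u=\lambda/(512\pi^3a^3)$ at $\epsilon=0$. We write $\gamma_\alpha=\mu\,d\ln Z_\alpha/d\mu$ for $\alpha=0,a,b$, and use the abbreviations
\begin{equation}
l=\ln2,\qquad L=\ln\tfrac43,\qquad M=\ln2\,\ln\tfrac32=l(l-L),\qquad D=\Li(\tfrac14).
\end{equation}

Let $X=\varphi(x_1)\cdots\varphi(x_N)$. At $\epsilon=0$, dimensional analysis shows that $\sum_k(2+2t_k\partial_{t_k}+\mathbf x_k\cdot\nabla_k)$ acts on $\langle X\rangle$ as $2\mu\partial_\mu+2b^2\partial_{b^2}+4m^2\partial_{m^2}$. We eliminate $\mu\partial_\mu$ using the $\mu$ independence of the bare functions. The derivatives with respect to the parameters define insertions of integrated normal products \cite{Lowenstein}, and we get
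\begin{align}
\sum_k(2+\gamma_0&+2t_k\partial_{t_k}+\mathbf x_k\cdot\nabla_k)\langle X\rangle
=\int dt\,d^6x\,\Big\langle\Big\{\frac{2\beta_\lambda}{4!}N[(\varphi^2)^2]+(\gamma_0-\gamma_a)a^2N[(\Delta\varphi)^2]\nonumber\\
&-(1+\gamma_b-\gamma_0)b^2N[(\partial_i\varphi)^2]-(2m^2-\beta_m)N[\varphi^2]\Big\}X\Big\rangle ,\label{ward}
\end{align}
with $\beta_\lambda=\mu\,d\lambda/d\mu$ and $\beta_m=\mu\,dm^2/d\mu$. This is the known structure of the anomaly \cite{Anselmi,Gomes}. Our task is to compute the $\gamma_\alpha$.

We need one result of Shpot and Diehl, namely Eqs.~(48) and (59) of \cite{SD} evaluated for six axes. It states that $Z_u=1+(n+8)u/(6\epsilon)+O(u^2)$ and
\begin{equation}
\mu\frac{du}{d\mu}=-\epsilon u+\frac{n+8}{6}u^2-\frac{(n+8)^2}{36}\kappa\,u^3+O(u^4),\qquad
\kappa=\frac{283n+1286-144(7n+32)L}{18(n+8)^2}.\label{beta}
\end{equation}
The coefficients of $u^2$ and $u^3$ are the two universal ones of the $\epsilon=0$ theory. They therefore hold for every $\xi$ and for our choice of $F$. For $n=1$ the first of them gives $2\beta_\lambda=3\lambda^2/(512\pi^3a^3)$, the result of \cite{Gomes}.

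For $\epsilon>0$ there is a fixed point at $u^*=6\epsilon(1+\kappa\epsilon)/(n+8)+O(\epsilon^3)$. Its dynamical, correlation and wave-vector exponents are \cite{DS,SD}
\begin{equation}
z=\frac{4}{2+\gamma_a^*-\gamma_0^*},\qquad \eta_{L2}=\gamma_0^*,\qquad \eta_{L4}=z\gamma_a^*,\qquad
\beta_q=\frac{1/z}{1+\gamma_b^*-(\gamma_0^*+\gamma_a^*)/2}.\label{exps}
\end{equation}
Since the $\gamma_\alpha$ start at order $u^2$, Eq.~(\ref{beta}) suffices to obtain these exponents to order $\epsilon^3$.

\section{Pole Parts of the Self-Energy}

To find $Z_0$, $Z_a$ and $Z_b$ we may set $a=\mu=1$ and $m=0$, and work to first order in $b^2$. Tadpoles then vanish. The calculation proceeds in three steps.

1. Propagator. The frequency integral of $(\omega^2+p^4)^{-1}$ is a Bessel function of order $(1+\epsilon_t)/2$. Its standard integral representation gives
\begin{equation}
G(t,p)=\mathcal N|t|^{1+\epsilon_t}\int_1^\infty ds\,(s^2-1)^{\epsilon_t/2}e^{-s|t|p^2},\qquad \mathcal N=\frac{\pi^{\epsilon_t/2}}{2\Gamma(1+\epsilon_t/2)}.
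\end{equation}
With $\sigma=1/s$, the propagator in position space is
\begin{equation}
G(t,x)=\frac{\mathcal N|t|^{\epsilon-2}}{(4\pi)^{d/2}}\int_0^1d\nu(\sigma)\,e^{-\sigma x^2/4|t|},\qquad d\nu=\sigma^{1-\epsilon}(1-\sigma^2)^{\epsilon_t/2}d\sigma .\label{G}
\end{equation}
At $b=0$ we have $\partial G/\partial b^2=\frac12\,\partial G/\partial p^2$. A derivative with respect to $b^2$ thus inserts a factor $-|t|/(2\sigma)$ in (\ref{G}).

2. Subtracted bubble. Let $S=2\pi^{d_t/2}/\Gamma(d_t/2)$ and define
\begin{equation}
F=S\int d^dx\,G^2(1,x)\Big|_{b=0},\qquad \Pi=\frac{G^2}{F},\qquad \Pi_R=\Pi-\frac{\delta}{\epsilon},\qquad C=\Pi_R*\Pi_R ,\label{F}
\end{equation}
where $\delta$ is the space-time delta function and $*$ denotes convolution. At $b=0$ the integral of $\Pi$ over the slab $|t|<1$ is exactly $1/\epsilon$. Hence $\Pi_R$ and $C$ are finite at $\epsilon=0$. Away from the origin,
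\begin{equation}
C=\Pi*\Pi-\frac2\epsilon\,\Pi .\label{C}
\end{equation}
Only two graphs contribute through order $u^3$: the sunset $G\Pi$, and the graph $G(\Pi*\Pi)$ containing a chain of two bubbles. The coupling counterterm in the sunset supplies the second term of (\ref{C}). With the usual $O(n)$ factors,
\begin{equation}
\Gamma^{(2)}=Z_0\omega^2+Z_ap^4+Z_bb^2p^2-\frac{n+2}{18}u^2\,\Sigma_2+\frac{(n+2)(n+8)}{108}u^3\,\Sigma_3+O(u^4),\label{G2}
\end{equation}
where $\Sigma_2$ and $\Sigma_3$ are the Fourier transforms of $G\Pi/F$ and $GC/F$.

3. Poles. In the slab $|t|<1$ we subtract from $e^{i\omega t+ip\cdot x}$ its Taylor polynomial through the terms $\omega^2$ and $p^4$. For the part linear in $b^2$ we stop at $p^2$. The subtracted integrals are finite at $\epsilon=0$, so the poles come from the polynomial. After the angular averages, the coefficients of $\omega^2$, $p^4$ and $b^2p^2$ are governed by
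\begin{equation}
\langle f\rangle_\alpha=\frac SF\int d^dx\,P_\alpha f\Big|_{|t|=1,\,b=0},\qquad
P_0=-\frac1{2d_t},\quad P_a=\frac{x^4}{8d(d+2)},\quad P_b=-\frac{x^2}{2d}\frac{\partial}{\partial b^2}.\label{avg}
\end{equation}
We need the two quantities
\begin{equation}
R_\alpha=\langle G\Pi\rangle_\alpha=r_\alpha+\epsilon_sr_\alpha^{s}+\epsilon_tr_\alpha^{t}+O(\epsilon^2),\qquad
\tau_\alpha=\langle GC\rangle_\alpha\big|_{\epsilon=0}.
\end{equation}
These integrals converge. At large $x$ one has $G\sim x^{-4}$, $\Pi\sim x^{-8}$ and $C\sim x^{-8}\ln x$, and a derivative with respect to $b^2$ costs two powers of $x$.

By homogeneity, the remaining integral over $|t|<1$ gives $1/(2\epsilon)$ for $G\Pi$ and $1/(3\epsilon)$ for $G(\Pi*\Pi)$. Using (\ref{C}), the singular parts are
\begin{equation}
\Sigma_2:\ \ \frac{R_\alpha}{2\epsilon},\qquad\quad
\Sigma_3:\ \ \frac1{3\epsilon}\Big(\tau_\alpha+\frac{2R_\alpha}{\epsilon}\Big)-\frac2\epsilon\,\frac{R_\alpha}{2\epsilon}=\frac{\tau_\alpha}{3\epsilon}-\frac{R_\alpha}{3\epsilon^2}.
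\end{equation}
For the lower Taylor terms, $2\epsilon$ and $3\epsilon$ are replaced by $2\epsilon-k$ and $3\epsilon-k$ with $k=1,2$, and the poles cancel. Finiteness of (\ref{G2}) then requires
\begin{align}
Z_\alpha&=1+\frac{n+2}{36}\frac{r_\alpha u^2}{\epsilon}+\frac{(n+2)(n+8)}{324}\Big(\frac{r_\alpha}{\epsilon^2}+\frac{q_\alpha}{\epsilon}\Big)u^3+O(u^4),\nonumber\\
q_\alpha&=(1-\xi)r_\alpha^s+\xi r_\alpha^t-\tau_\alpha .\label{qdef}
\end{align}
When we differentiate with (\ref{beta}) the double pole drops out, as it must, leaving
\begin{equation}
\gamma_\alpha=-\frac{n+2}{18}\Big[r_\alpha u^2+\frac{n+8}{6}\,q_\alpha u^3\Big]+O(u^4).\label{gamma}
\end{equation}

\section{Dilatation Anomaly at Three Loops}

\subsection{The Sunset Graph to Order $\epsilon$}

With (\ref{G}), the $x$ integrals in (\ref{F}) and (\ref{avg}) are Gaussian. One finds $F=S\mathcal N^2(4\pi)^{-d/2}f_2$, where
\begin{equation}
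f_2=\int\frac{d\nu_1d\nu_2}{(\sigma_1+\sigma_2)^{d/2}}=\frac14\Big[1+\epsilon_s\big(\tfrac32+l\big)+\epsilon_t(1+2l)\Big]+O(\epsilon^2).
\end{equation}
Also $S\mathcal N=1-\epsilon_tl+O(\epsilon^2)$. Writing $\Sigma=\sigma_1+\sigma_2+\sigma_3$, we obtain
\begin{align}
(R_0,R_a,R_b)&=\frac1{2S\mathcal Nf_2^2}\Big(-\frac{A_0}{d_t},\,A_a,\,3A_b\Big),\nonumber\\
(A_0,A_a,A_b)&=\int\frac{d\nu_1d\nu_2d\nu_3}{\Sigma^{d/2}}\Big(1,\,\frac1{\Sigma^2},\,\frac1{\sigma_1\Sigma}\Big).\label{A}
\end{align}
The $A_\alpha$ are expanded in Appendix A. The leading terms give
\begin{equation}
r_0=4L-\frac43,\qquad r_a=\frac7{54},\qquad r_b=\frac23+4L,\label{r}
\end{equation}
in agreement with \cite{SD}. The terms of first order give
\begin{align}
r_0^s&=\tfrac{10}9-6L-2L^2+4D, & r_0^t&=\tfrac43-16L-3L^2+2D+\tfrac{\pi^2}3,\nonumber\\
r_a^s&=-\tfrac{161}{648}+\tfrac{47}{54}L, & r_a^t&=\tfrac8{27}-\tfrac{17}{18}L,\label{rst}\\
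r_b^s&=-\tfrac79+\tfrac83L-2L^2+4D, & r_b^t&=\tfrac23-10L-3L^2+2D+\tfrac{\pi^2}3.\nonumber
\end{align}

\subsection{The Three-Loop Graph}

From now until Eq.~(\ref{tau}) we set $\epsilon=0$ and $v=p^2$. To first order in $b^2$, a line of momentum $k$ has energy $k^2+b^2/2$. The two lines of the bubble carry $k_{1,2}=p/2\pm k$, and their total energy is $E=E_1+E_2=2k^2+v/2+b^2$. Then
\begin{equation}
\Pi(t,p)=\frac12\int dE\,k^4\,\overline{(E_1E_2)^{-1}}\;e^{-E|t|},\qquad \frac1{E_1E_2}=\frac1E\Big(\frac1{E_1}+\frac1{E_2}\Big),
\end{equation}
where the bar is the average over the directions of $k$. Let $k_>$ and $k_<$ be the larger and the smaller of $|k|$ and $|p|/2$. In six dimensions $k_1^{-4}$ is harmonic and $\Delta k_1^{-2}=-4k_1^{-4}$. It follows that
\[
\overline{k_1^{-4}}=k_>^{-4},\qquad \overline{k_1^{-2}}=k_>^{-2}\Big(1-\frac{k_<^2}{3k_>^2}\Big).
\]
Putting $E=yv$, we find
\begin{align}
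\Pi(t,p)&=\frac v2\int_{1/2}^\infty dy\,\Big[h(y)-\frac{2b^2}{v}j(y)\Big]e^{-yv|t|},\nonumber\\
y\,h(y)&=y-\tfrac23+\tfrac43(1-y)^3\theta(1-y),\qquad y\,j(y)=\min(1,2y-1).\label{spec}
\end{align}
All integrals over $y$ below start at $1/2$, and we write $w=1+y$. The Stieltjes transforms of $h$ and $j$ are elementary:
\begin{align}
\tilde h(y)&=\lim_{Y\to\infty}\Big[\int^Y\frac{h(y')\,dy'}{y'+y}-\ln Y\Big]\nonumber\\
&=\frac32+\frac{2y}3+\frac{2l+(2y+1)^2(y+2)\ln(y+\frac12)-4w^3\ln w}{3y},\nonumber\\
\tilde j(y)&=\int\frac{j(y')\,dy'}{y'+y}=\frac{2w\ln w-(2y+1)\ln(y+\frac12)-l}{y}.
\end{align}

At $p=0$ and $b=0$ we have $\Pi=1/(2|t|)$. The subtraction in (\ref{F}) then gives $\Pi_R(\omega,0)=-\gamma_E-\ln|\omega|$, with $\gamma_E$ Euler's constant. This fixes the additive constant in
\begin{equation}
\Pi_R(\omega,p)=-\gamma_E-\ln v+\sum_\pm\Big[\frac12\tilde h(\pm i\omega/v)-\frac{b^2}{v}\tilde j(\pm i\omega/v)\Big].
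\end{equation}
The Fourier transform of $C$ is $\Pi_R^2$. It is analytic in $\omega^2$ off a cut on the negative axis and grows only logarithmically. For $t\ne0$, $C$ is therefore determined by the discontinuity of $\Pi_R^2$, which is that of $\Pi_R$ multiplied by $2\,\mathrm{Re}\,\Pi_R$. Define
\[
g(y)=\tfrac12\big[\tilde h(y)+\mathrm{Re}\,\tilde h(-y)\big],\qquad g_j(y)=\tfrac12\big[\tilde j(y)+\mathrm{Re}\,\tilde j(-y)\big].
\]
At $t=1$ we obtain
\begin{equation}
C=\int dy\,e^{-yv}\Big\{(vh-2b^2j)(g-\gamma_E-\ln v)-2b^2hg_j\Big\}.\label{Cspec}
\end{equation}
At $p=0$ and $b=0$ this reduces to $-\int_0^\infty dE\,e^{-E}(\gamma_E+\ln E)=0$.

We now apply Parseval's formula to (\ref{avg}). The measure is $(2/F)\int d^6p/(2\pi)^6=8\int v^2dv$. The powers of $x^2$ become Laplacians acting on $G=e^{-v}/(2v)$:
\begin{align}
\Delta_pG&=2e^{-v}(1-v^{-1}-v^{-2}),\qquad \Delta_p^2G=8(v-4)e^{-v}+8\pi^3\delta^6(p),\nonumber\\
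\Delta_p\partial_{b^2}G&=-e^{-v}+\pi^3\delta^6(p).
\end{align}
For $f=\Pi$ or $f=C$, taken at $t=1$ as a function of $v$, this yields
\begin{align}
\langle Gf\rangle_0&=-2\int_0^\infty dv\,v\,e^{-v}f,\qquad
\langle Gf\rangle_a=\frac{f(0)}3+\frac16\int_0^\infty dv\,v^2(v-4)e^{-v}f,\nonumber\\
\langle Gf\rangle_b&=\frac{4f(0)}3+\frac23\int_0^\infty dv\,e^{-v}\big[2(v^2-v-1)\partial_{b^2}f-v^2f\big].\label{weights}
\end{align}
The moments $H_k=\int dy\,h/w^k$ and $J_k=\int dy\,j/w^k$, with $H_1\equiv\tilde h(1)$, are
\begin{align}
&H_1=\tfrac{13}6-l-9L,\quad H_2=6L-\tfrac43,\quad H_3=3H_4=\tfrac23-2L,\quad H_5=H_4-\tfrac1{54},\nonumber\\
&J_1=3L,\qquad J_2=L,\qquad J_3=L-\tfrac16 .\label{mom}
\end{align}
For $f=\Pi$, Eq.~(\ref{weights}) gives
\[
r_0=-2H_3,\qquad r_a=\tfrac16-2(H_4-H_5),\qquad r_b=\tfrac23(1-3H_4-4J_3+2J_2+2J_1).
\]
These values coincide with (\ref{r}), which was derived without the spectral representation.

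For $f=C$ we use
\[
\int_0^\infty dv\,v^{k}e^{-wv}(-\gamma_E-\ln v)=\frac{k!}{w^{k+1}}\Big(\ln w-\sum_{i=1}^k\frac1i\Big)
\]
and get
\begin{align}
\tau_0&=-4K_3+6H_3,\qquad \tau_a=-4(K_4-K_5)+\tfrac{22}3(H_4-H_5)-H_5,\nonumber\\
\tau_b&=\tfrac23\big(-6K_4+11H_4+12J_3-4J_2-4K'\big),\label{tauK}
\end{align}
where
\begin{equation}
K_k=\int dy\,\frac{h\,(g+\ln w)}{w^k},\qquad K'=\int dy\,\Big(\frac2{w^3}-\frac1{w^2}-\frac1w\Big)\big[j\,(g+\ln w)+hg_j\big].
\end{equation}
These integrals are evaluated in Appendix B, with the result
\begin{align}
\tau_0&=-4+\tfrac{32}9l+16L-76L^2+\tfrac83M+\tfrac83D+\tfrac29\pi^2,\nonumber\\
\tau_a&=-\tfrac79+\tfrac{1760}{81}l-\tfrac{1600}{27}L+12L^2-\tfrac{152}9M-\tfrac{220}9D+\tfrac43\pi^2,\label{tau}\\
\tau_b&=-\tfrac89+\tfrac{1280}{27}l-\tfrac{352}3L-8L^2-\tfrac{256}9M-\tfrac{404}9D+\tfrac{22}9\pi^2.\nonumber
\end{align}

\subsection{Anomaly Coefficients and Exponents}

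Combining (\ref{qdef}), (\ref{rst}) and (\ref{tau}), we arrive at
\begin{align}
q_0={}&\tfrac{46}9-\tfrac{32}9l-22L+74L^2-\tfrac83M+\tfrac43D-\tfrac29\pi^2\nonumber\\
&+\xi\big(\tfrac29-10L-L^2-2D+\tfrac13\pi^2\big)\simeq-0.143940+0.017203\,\xi,\nonumber\\
q_a={}&\tfrac{343}{648}-\tfrac{1760}{81}l+\tfrac{3247}{54}L-12L^2+\tfrac{152}9M+\tfrac{220}9D-\tfrac43\pi^2\nonumber\\
&+\xi\big(\tfrac{353}{648}-\tfrac{49}{27}L\big)\simeq-0.096851+0.022663\,\xi,\label{q}\\
q_b={}&\tfrac19-\tfrac{1280}{27}l+120L+6L^2+\tfrac{256}9M+\tfrac{440}9D-\tfrac{22}9\pi^2\nonumber\\
&+\xi\big(\tfrac{13}9-\tfrac{38}3L-L^2-2D+\tfrac13\pi^2\big)\simeq-0.777019+0.472273\,\xi .\nonumber
\end{align}
With (\ref{gamma}) and (\ref{r}), these determine at three loops the field dimension and the coefficients of both derivative operators in the Ward identity (\ref{ward}).

Like any three-loop anomalous dimension, they depend on the subtraction scheme. The values at the fixed point do not:
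\begin{equation}
\gamma_\alpha^*=-\frac{2(n+2)}{(n+8)^2}\Big[r_\alpha\epsilon^2+(q_\alpha+2\kappa r_\alpha)\epsilon^3\Big]+O(\epsilon^4).\label{star}
\end{equation}
Here $\xi$ specifies the direction in which the dimensions $(d,d_t)$ are moved away from $(6,1)$. Up to $O(\epsilon^4)$, Eq.~(\ref{exps}) becomes
\begin{equation}
z=2+\gamma_0^*-\gamma_a^*,\qquad \eta_{L2}=\gamma_0^*,\qquad \eta_{L4}=2\gamma_a^*,\qquad \beta_q=\tfrac12(1+\gamma_a^*-\gamma_b^*).
\end{equation}
For $n=1$ the coefficients are as follows. The first column is that of \cite{SD} and the other two are new.
\[
\begin{array}{c|r|r|r}
 & \epsilon^2 & \epsilon^3\ (\xi=0) & \epsilon^3\ (\xi=1)\\ \hline
z-2 & 0.023128 & 0.002009 & 0.002413\\
\eta_{L2} & 0.013526 & 0.009797 & 0.008523\\
\eta_{L4} & -0.019204 & 0.015576 & 0.012219\\
\beta_q-\frac12 & 0.062510 & -0.029189 & -0.012537
\end{array}
\]
For $\xi=0$, the $\epsilon^3$ term of $z$ is $2(n+2)(n+8)^{-2}(0.0471+0.6245\,\kappa)$. Since $-0.035<\kappa<0$ for all $n\geq0$, this term is always positive.

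Besides the two derivations of (\ref{r}), there are two further checks.

a. The argument of Section III also applies to the isotropic theory, $d=0$ and $d_t=4-\epsilon$. There $R_0=-(2-\epsilon)/(8-2\epsilon)$, and $C\propto|t|^{-4}\ln|t|$, so that $\tau_0=0$. With the isotropic value $\kappa=3(3n+14)/(n+8)^2$, Eq.~(\ref{star}) gives
\[
\eta=\frac{n+2}{2(n+8)^2}\,\epsilon^2\Big[1+\Big(\frac{6(3n+14)}{(n+8)^2}-\frac14\Big)\epsilon\Big],
\]
which is Wilson's three-loop result \cite{Wilson}.

b. Along the line $\epsilon=0$ we have $d=6+2\epsilon_t$. Hence $(r_\alpha^t-r_\alpha^s)/2$ must equal the derivative of the two-loop residue with respect to the number of axes. Equation (\ref{rst}) gives $0.0086$, $0.01133$ and $0.2361$. In the notation of \cite{SD}, $r_0=-j_\phi/(8-d)$, $r_a=j_\sigma/[8d(d+2)]$ and $r_b=3j_\rho/(2d)$. Central differences of the values tabulated there for five and seven axes give $0.009$, $0.0113$ and $0.237$.

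\section{Conclusions}

We have computed in closed form the three-loop anomalous scalings of the derivative terms of the $z=2$ model in six spatial dimensions. This is two loops beyond the anomaly evaluated in \cite{Gomes} and one beyond the analysis of \cite{SD}. It fixes $z$, $\eta_{L2}$, $\eta_{L4}$ and $\beta_q$ to order $\epsilon^3$, for every $n$ and for any way of continuing space and time. These exponents first depart from their classical values at order $\epsilon^2$, so we have obtained the first correction to that departure. The correction is small for $z$, while for the correlation exponents its coefficient is comparable to the leading one.

We have not computed the three-loop terms of $\beta_\lambda$ and $\beta_m$. They do not affect the exponents above, but they are needed for the correlation-length exponents at order $\epsilon^3$. The tetrahedron graph in $\beta_\lambda$ contains no bubble, and the spectral method used here does not apply to it.

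\appendix

\section{Parametric integrals}

Expanding the integrand of (\ref{A}) gives
\begin{equation}
A_\alpha=A_\alpha^{(0)}+\epsilon_s\big(A_\alpha^{(1)}-A_\alpha^{(2)}\big)+\epsilon_t\big(\tfrac12A_\alpha^{(3)}-A_\alpha^{(2)}\big)+O(\epsilon^2).
\end{equation}
Here $A^{(1)}$, $A^{(2)}$ and $A^{(3)}$ are the $\epsilon=0$ integrals with the insertions $\ln\Sigma$, $\sum_i\ln\sigma_i$ and $\sum_i\ln(1-\sigma_i^2)$, respectively.

The density of $s=\sigma_2+\sigma_3$ under the weight $\sigma_2\sigma_3$ is $\varrho(s)=s^3/6$ for $0<s<1$, and $\varrho(s)=s-2/3-s^3/6$ for $1<s<2$. Scaling out the largest $\sigma_i$ in the first integral below, and integrating over $\sigma_1$ in the second, we have
\begin{align}
\int d^3\sigma\,\frac{\sigma_1\sigma_2\sigma_3}{\Sigma^k}&=\frac3{6-k}\int_0^2\frac{\varrho\,ds}{(1+s)^k},\nonumber\\
\int d^3\sigma\,\frac{\sigma_2\sigma_3}{\Sigma^k}&=\int_0^2\frac{\varrho\,ds}{k-1}\big[s^{1-k}-(1+s)^{1-k}\big].
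\end{align}
We use the first formula at $k=3,5$ and the second at $k=4$. Their values give $A^{(0)}$, and minus their derivatives with respect to $k$ give $A^{(1)}$:
\begin{align}
A_0^{(0)}&=\tfrac16-\tfrac12L, & A_0^{(1)}&=\tfrac7{36}-\tfrac23l+\tfrac34L+\tfrac12l^2-lL+\tfrac14L^2,\nonumber\\
A_a^{(0)}&=\tfrac7{432}, & A_a^{(1)}&=\tfrac{199}{5184}-\tfrac{13}{432}l-\tfrac{17}{216}L,\\
A_b^{(0)}&=\tfrac1{36}+\tfrac16L, & A_b^{(1)}&=\tfrac{11}{216}-\tfrac1{36}l-\tfrac5{36}L-\tfrac16l^2+\tfrac13lL-\tfrac1{12}L^2.\nonumber
\end{align}

For the other insertions we integrate out two of the $\sigma_i$ and sum over the three choices. This gives $A_\alpha^{(2)}=\int_0^1\rho_\alpha\ln\sigma\,d\sigma$ and $A_\alpha^{(3)}=\int_0^1\rho_\alpha\ln(1-\sigma^2)\,d\sigma$, where
\begin{align}
\rho_0&=\frac{3\sigma}{2(\sigma+2)}+\frac32\sigma^2\Lambda,\qquad
\rho_a=\frac14\Big[\frac1{(\sigma+1)^2}-\frac1{(\sigma+2)^2}-\frac2{(\sigma+2)^3}\Big],\nonumber\\
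\rho_b&=\frac1{3(\sigma+1)^2}-\frac1{2(\sigma+2)^2}-\frac\Lambda6,\qquad \Lambda=\ln\frac{\sigma(\sigma+2)}{(\sigma+1)^2}.
\end{align}
One integration by parts removes $\Lambda$. The dilogarithms that occur here and in Appendix B are reduced by the duplication, Landen and inversion formulas, which give
\begin{align}
\Li(-\tfrac12)&=\tfrac12D-\tfrac1{12}\pi^2+\tfrac12l^2, & \Li(\tfrac12)&=\tfrac1{12}\pi^2-\tfrac12l^2,\nonumber\\
\Li(-\tfrac13)&=-D-\tfrac12L^2, & \Li(\tfrac13)&=\tfrac1{12}\pi^2-\tfrac12D-l^2+lL-\tfrac12L^2,\label{dilog}
\end{align}
and $\Li(-2)=-\pi^2/6-l^2/2-\Li(-1/2)$. The integrals over $(0,1)$ that are not elementary are
\begin{align}
\int\frac{\ln\sigma}{\sigma+2}&=\Li(-\tfrac12),\qquad \int\frac{\ln(1-\sigma^2)}{\sigma+2}=\tfrac12\ln^23-\tfrac1{12}\pi^2,\nonumber\\
\int\Lambda\ln\sigma&=3L+D+l^2,\nonumber\\
\int\sigma^2\Lambda\ln\sigma&=\tfrac89-\tfrac23l+L+\tfrac43D+\tfrac43l^2-\tfrac16\pi^2,\\
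\int\Lambda\ln(1-\sigma^2)&=6L+D-\tfrac16\pi^2+2l^2-6lL+\tfrac32L^2,\nonumber\\
\int\sigma^2\Lambda\ln(1-\sigma^2)&=\tfrac{16}9-\tfrac83l+4L+\tfrac13D-\tfrac29\pi^2+\tfrac{14}3l^2-6lL+\tfrac32L^2.\nonumber
\end{align}
They lead to
\begin{align}
A_0^{(2)}&=-\tfrac16-l+\tfrac32L+\tfrac12D+\tfrac12l^2,\qquad A_a^{(2)}=\tfrac1{48}-\tfrac1{16}l-\tfrac3{16}L,\nonumber\\
A_b^{(2)}&=-\tfrac1{12}l-\tfrac34L-\tfrac16D-\tfrac16l^2,\qquad A_a^{(3)}=\tfrac{13}{72}-\tfrac1{36}l-\tfrac{11}{18}L,\nonumber\\
A_0^{(3)}&=-\tfrac13-l+6L+\tfrac12D-\tfrac1{12}\pi^2+l^2-3lL+\tfrac34L^2,\\
A_b^{(3)}&=\tfrac16-\tfrac53L-\tfrac16D+\tfrac1{36}\pi^2-\tfrac13l^2+lL-\tfrac14L^2.\nonumber
\end{align}
To first order in $\epsilon$, Eq.~(\ref{A}) reads
\begin{align}
R_0&=-8[1-\epsilon_s(3+2l)-\epsilon_t(1+3l)]A_0,\nonumber\\
(R_a,R_b)&=8[1-\epsilon_s(3+2l)-\epsilon_t(2+3l)](A_a,3A_b),
\end{align}
and substitution gives (\ref{r}) and (\ref{rst}).

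\section{Spectral integrals}

The terms $\mathrm{Re}\,\tilde h(-y)$ and $\mathrm{Re}\,\tilde j(-y)$ in $g$ and $g_j$ are principal values with kernel $1/(y'-y)$. We symmetrize the resulting double integrals in $y$ and $y'$ and use
\begin{equation}
\frac{w^{-k}-w'^{-k}}{y'-y}=\sum_{i=1}^kw^{-i}\,w'^{\,i-k-1}.
\end{equation}
They then factorize into the moments (\ref{mom}). The subtraction of $\ln Y$ turns the one divergent moment into $H_1$. We obtain
\begin{align}
K_k&=\frac{T_k}{18}+\frac14\sum_{i=1}^kH_iH_{k+1-i},\nonumber\\
K'&=-\frac{T'}6+H_1J_3+H_2J_2+H_3J_1-\frac12(H_1J_2+H_2J_1+H_1J_1),\label{KT}
\end{align}
where
\begin{equation}
T_k=\int_{3/2}^\infty dw\,\frac{e\,\Theta}{y^2w^k},\qquad T'=\int_{3/2}^\infty dw\,\frac{(w+2)(yj\,\Theta+e\,\Theta')}{y\,w^3},\qquad e=3yh .
\end{equation}
In terms of $\chi=\ln[1-1/(2w)]$,
\begin{align}
\Theta&\equiv3y(\tilde h+2\ln w)=y(2w+\tfrac52)+2l+(2w-1)^2(w+1)\chi+(3w-5)\ln w,\nonumber\\
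\Theta'&\equiv y\tilde j=\ln w-(2w-1)\chi-l .
\end{align}
In region I, $3/2<w<2$, we have $e=(2w-3)^2(3-w)$ and $yj=2w-3$. In region II, $w>2$, we have $e=3w-5$ and $yj=1$.

After partial fractions, each integrand is a combination of $1$, $\chi$ and $\ln w$, multiplied by $y^{-2}$, $(yw)^{-1}$ or a power of $w$. For example, the integrand of $T_3$ in region II is
\begin{align}
&\chi\Big(-\frac4{y^2}+\frac{12}w+\frac8{w^2}-\frac5{w^3}\Big)+\ln w\Big(\frac4{y^2}-\frac{24}{yw}+\frac{20}{w^2}+\frac{25}{w^3}\Big)\nonumber\\
&\quad+2l\Big(-\frac2{y^2}+\frac9{yw}-\frac7{w^2}-\frac5{w^3}\Big)-\frac9{yw}+\frac{15}{w^2}+\frac{25}{2w^3}.
\end{align}
Only three of the primitives are not elementary:
\begin{equation}
\int\frac{\chi\,dw}w=\Li\Big(\frac1{2w}\Big),\quad \int\frac{\chi\,dw}{yw}=-l\ln\frac yw-\Li\Big(-\frac yw\Big),\quad \int\frac{\ln w\,dw}{yw}=\Li\Big(\frac yw\Big).
\end{equation}
Evaluating at the endpoints and using (\ref{dilog}), we find the coefficients below. Each integral is the sum of its two rows.
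\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|cccccccc}
 & & 1 & l & L & l^2 & lL & L^2 & \pi^2 & D\\ \hline
T_3 & \mathrm{I} & -\frac{71}{16} & -\frac{47}8 & \frac{195}8 & -18 & -6 & 18 & 1 & 0\\
 & \mathrm{II} & \frac{311}{16} & -\frac{33}8 & \frac{117}8 & 6 & 0 & 0 & -2 & -12\\ \hline
T_3-T_4 & \mathrm{I} & -\frac{29}8 & \frac{565}6 & -\frac{947}4 & -92 & 80 & -42 & \frac{23}3 & -140\\
 & \mathrm{II} & \frac{45}8 & \frac12 & -\frac{69}4 & 0 & 0 & 0 & \frac13 & -14\\ \hline
T_4-T_5 & \mathrm{I} & \frac{217}{16} & -\frac{56305}{576} & \frac{41639}{192} & 76 & -76 & 36 & -\frac{19}3 & 112\\
 & \mathrm{II} & -\frac{163}{48} & \frac9{64} & \frac{147}{64} & 0 & 0 & 0 & \frac13 & -2\\ \hline
T' & \mathrm{I} & -\frac{283}{24} & \frac{625}{12} & -101 & -24 & 30 & -15 & 2 & -30\\
 & \mathrm{II} & \frac{93}8 & \frac94 & 9 & 0 & 0 & 0 & -1 & 0
\end{array}
\]
Inserting these values and (\ref{mom}) into (\ref{KT}) and (\ref{tauK}) gives (\ref{tau}). In decimal form, $\tau_0\simeq0.434047$, $\tau_a\simeq0.098784$ and $\tau_b\simeq1.671482$.

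\end{document}
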